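\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\KK}{\mathbb K}
\newcommand{\kx}{\KK^*}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\HH}{\mathcal H}
\newcommand{\TT}{\mathcal T}
\newcommand{\CC}{\mathcal C}
\newcommand{\NN}{\mathcal N}
\newcommand{\UU}{\mathcal U}
\newcommand{\OO}{\mathcal O}
\newcommand{\g}{\mathfrak g}
\newcommand{\ol}{\overline}
\newcommand{\Mf}{M_{\mathrm{fr}}}
\newcommand{\Ms}{M_{\mathrm{sat}}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\DAut}{DAut}
\DeclareMathOperator{\UAut}{UAut}
\DeclareMathOperator{\Fract}{Fract}
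\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\im}{im}

\begin{document}
\title{Full automorphism groups of quantum nilpotent algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{CGL extensions, automorphism groups, quantum tori, valuations, Nakayama automorphisms, quantum Schubert cell algebras}
\subjclass[2020]{Primary 16W20; Secondary 16S36, 16T20, 17B37}

\begin{abstract}
Goodearl and Yakimov proved that the unipotent automorphisms of a symmetric, saturated, connected graded CGL extension fix its core. We prove a rigidity theorem for all automorphisms of all CGL extensions. Every automorphism preserves the core, and its action there is determined, up to the maximal torus $\HH$, by a permutation of the homogeneous prime elements. In particular, if an algebra $R$ of rank $n$ equals its core, then $\Aut(R)$ is an extension of a subgroup of $S_n$ by $\HH$. We determine exactly when $\HH$ has finite index in $\Aut(R)$, and we remove the symmetry and saturation hypotheses from the theorems of Goodearl and Yakimov on unipotent and Nakayama automorphisms. As an application, we compute the automorphism groups of all quantum Schubert cell algebras of finite type that equal their cores, and prove the Johnson--Melikyan conjecture on quantized nilradicals.
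\end{abstract}

\maketitle

\section{Introduction}

We study the automorphism groups of \emph{quantum nilpotent algebras}, also called Cauchon--Goodearl--Letzter (CGL) extensions \cite{LLR}. Quantum matrix algebras, quantized Weyl algebras and the quantum Schubert cell algebras $\UU^+[w]$ belong to this class. A CGL extension $R$ of rank $n$ carries an action of a maximal torus $\HH\cong(\kx)^n$ and has exactly $n$ homogeneous prime elements up to scalars. Some of its generators may be \emph{free}: they commute with all generators up to scalars and enter no other relation. The remaining generators generate the \emph{core} $\CC(R)$. Commutative polynomial rings are CGL extensions with only free generators, so rigidity can be expected only on the core.

The closest earlier result is \cite[Theorem 4.2]{GY1}, due to Goodearl and Yakimov. It states that if $R$ is symmetric, saturated and connected graded, then each unipotent automorphism of $R$ is the identity on $\CC(R)$. It rests on the rigidity theorem for quantum tori with which Yakimov settled the Andruskiewitsch--Dumas and Launois--Lenagan conjectures \cite{Y3,Y1}. To pass from this theorem to $\Aut(R)$, one has to show that automorphisms respect the degree filtration and then find the graded ones, and the last step has been done family by family. Johnson and Melikyan \cite{JM} did it for a number of quantized nilradicals, and Jin \cite{Jin} recently did it for multiparameter quantum matrices with torsionfree parameter group. Related results for Poisson algebras and for derivations are in \cite{LeY,LLO}.

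Our main result, Theorem \ref{main}, needs none of the four hypotheses (symmetric, saturated, graded, unipotent). Every isomorphism of CGL extensions identifies their cores, together with the torus gradings on them. An automorphism therefore permutes the homogeneous prime elements of the core, and if this permutation is trivial, it acts on the core as an element of $\HH$. When $\CC(R)=R$, this gives an exact sequence
\[
1\longrightarrow\HH\longrightarrow\Aut(R)\longrightarrow S_n,
\]
and the last map can be onto. For arbitrary $R$ we obtain a dichotomy (Theorem \ref{dich}). Either this sequence is again exact, or $R$ has a one-parameter group of automorphisms that adds a monomial in the other homogeneous primes to a free generator. Both main theorems of \cite{GY1} follow, without symmetry or saturation (Theorems \ref{unip} and \ref{nak}). The automorphisms that fix the core pointwise are reduced to automorphisms of a quantum affine space. We do not classify those, since that problem contains the description of the automorphisms of polynomial rings.

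In a second direction, we compute the finite group $\Aut(R)/\HH$ for the algebras $\UU^+[w]$ of finite type that have no free generators. It consists of the diagram symmetries of the support of $w$ that fix $w$ (Theorem \ref{schubert}). This proves \cite[Conjecture 1.1]{JM}, a common generalization of the two conjectures mentioned above.

The proof of the main theorem does not use the rigidity theorem of \cite{Y3}. We embed $R$ in a single quantum torus and show that the monomial valuations which are trivial on the center are intrinsic. A descent along the chain of Ore extensions then recovers the generators from the prime elements. Valuations have been used before to study quantum and Poisson fields, see \cite{Ar,HTWZ}. The monomials of \S\ref{exch} are the $\widehat y$-variables of cluster theory \cite{FZ,BZ}. The corresponding exchange matrices were constructed for symmetric CGL extensions in \cite{GY3} and for Poisson CGL extensions in \cite{LLM}. We prove directly what we need about them.

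Throughout, $\KK$ is a field of any characteristic, and all algebra maps are $\KK$-linear. It is infinite, because it will contain a nonzero element that is not a root of unity. Two elements \emph{quasi-commute} if they commute up to a factor in $\kx$. We write $[j,k]=\{j,\dots,k\}$.

\section{CGL extensions}

This section recalls the structure theory of CGL extensions and adds some facts on the position of such an algebra inside its quantum torus.

\subsection{Prime elements and quantum tori}
For an iterated Ore extension
\[
R=\KK[x_1][x_2;\sigma_2,\delta_2]\cdots[x_N;\sigma_N,\delta_N],
\]
let $R_k$ be the subalgebra generated by $x_1,\dots,x_k$, and put $\delta_1=0$. The algebra $R$ is a noetherian domain whose units are scalars.

\begin{definition}[\cite{LLR}]
The algebra $R$ is a \emph{CGL extension} if a torus $\HH$ acts rationally on it by automorphisms so that for each $k$:
\begin{enumerate}
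\item[(i)] $x_k$ is an $\HH$-eigenvector;
\item[(ii)] $\delta_k$ is locally nilpotent;
\item[(iii)] some $h_k\in\HH$ restricts to $\sigma_k$ on $R_{k-1}$ and satisfies $h_k(x_k)=\lambda_kx_k$, where $\lambda_k$ is not a root of unity.
\end{enumerate}
Its \emph{rank} $n$ is the number of $k$ with $\delta_k=0$.
\end{definition}

Write $\sigma_k(x_j)=\lambda_{kj}x_j$ for $j<k$, and set $\lambda_{jk}=\lambda_{kj}^{-1}$ and $\lambda_{kk}=1$. Eigenvectors of $\HH$ are called \emph{homogeneous}. A nonzero normal element $u$ is \emph{prime} if $R/uR$ is a domain. An automorphism is \emph{diagonal} if each $x_k$ is an eigenvector for it. These automorphisms form the group $\DAut(R)$.

\begin{theorem}[{\cite{GY2}, \cite[\S2.2]{GY1}}]\label{known}
Let $R$ be a CGL extension of rank $n$. There is a partition of $[1,N]$ into $n$ classes with the following properties, where $p(k)$ and $s(k)$ are the predecessor and successor of $k$ in its class, equal to $-\infty$ and $+\infty$ when they do not exist.
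\begin{enumerate}
\item[(a)] $p(k)=-\infty$ if and only if $\delta_k=0$. There are homogeneous elements $y_k$, with $y_k=x_k$ if $p(k)=-\infty$ and $y_k=y_{p(k)}x_k-c_k$, $c_k\in R_{k-1}$, otherwise, such that the $y_j$ with $j\le k<s(j)$ are the homogeneous prime elements of $R_k$ up to scalars.
\item[(b)] For $l<s(j)$ one has $y_jx_l=(\lambda_{jl}\lambda_{p(j),l}\lambda_{p^2(j),l}\cdots)\,x_ly_j$.
\item[(c)] The $y_k^{\pm1}$ generate a quantum torus $\TT$ of rank $N$, and $R\subset\TT\subset\Fract(R)$.
\item[(d)] $\DAut(R)$ is a subtorus of $(\kx)^N$ of rank $n$, and $R$ is a CGL extension for it. For each nonzero normal $u\in R$ there is $h\in\DAut(R)$ with $ua=h(a)u$ for all $a\in R$.
\item[(e)] The subalgebra $\NN$ generated by all normal elements of $R$ is generated by the $y_i$ with $s(i)=+\infty$.
\item[(f)] The class of $i$ is $\{i\}$ if and only if $x_ix_l=\lambda_{il}x_lx_i$ for all $l$.
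\end{enumerate}
\end{theorem}

The number of homogeneous primes of $R_k$ does not depend on the torus, so $y_1,\dots,y_k$ are eigenvectors of $\DAut(R_k)$. From now on we take
\[
\HH=\DAut(R).
\]
Each $y_k$ is irreducible in $R$, because its factors lie in $R_k$, where it is prime.

Call $k$ \emph{frozen} if $s(k)=+\infty$, and \emph{exchangeable} otherwise. Let $M=\Z^N$, with standard basis $e_1,\dots,e_N$. Put $y^m=y_1^{m_1}\cdots y_N^{m_N}$, and define the bicharacter $\Omega$ by
\[
y^my^{m'}=\Omega(m,m')\,y^{m'}y^m .
\]
Its radical $\rad\Omega$ consists of the $m$ for which $y^m$ is central. A \emph{monomial} is an element of some $\kx y^m$. Ordering $M$ shows that the factors of a monomial in $\TT$ are monomials. The set of exponents occurring in $a\in\TT$ is denoted by $\Supp a$. We use three subgroups of $M$:
\begin{itemize}
\item $\Mf$, spanned by the $e_i$ with $i$ frozen;
\item $M_\HH$, consisting of the $m$ for which $y^m$ is $\HH$-invariant;
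\item $\Ms$, consisting of the $m$ that have a positive multiple in $\rad\Omega$.
\end{itemize}
A nonzero element of $\TT$ is homogeneous exactly when its support lies in one coset of $M_\HH$. The weights of the $y_k$ generate the character group of $\HH$, so $M_\HH$ has rank $N-n$. Let $\TT_k$ be the subalgebra generated by $y_1^{\pm1},\dots,y_k^{\pm1}$, and let $\TT^+$ be the span of the $y^m$ with $m_i\ge0$ for all frozen $i$.

\begin{lemma}\label{div}
We have $R\subseteq\TT^+$, and $R\cap y_i^t\TT^+=y_i^tR$ for all frozen $i$ and $t\ge0$.
\end{lemma}

\begin{proof}
The first statement follows by induction from $x_k=y_k$ or $x_k=y_{p(k)}^{-1}(y_k+c_k)$. For the second it is enough to treat $t=1$. If $a\in R\cap y_i\TT^+$, then $ua\in y_iR$ for some product $u$ of exchangeable $y_j$. The ideal $y_iR$ is completely prime and $u\notin y_i\TT^+$. Hence $a\in y_iR$.
\end{proof}

\subsection{Exchange monomials}\label{exch}
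Put $\ol x_k=y_{p(k)}^{-1}y_k$, where $y_{-\infty}=1$. This element has the weight of $x_k$, and Theorem \ref{known}(b) gives $\ol x_ka=h_k(a)\ol x_k$ for $a\in\TT_{k-1}$. Suppose that $m\in M_\HH$ is supported on $[1,k]$. Then $y^m=a\,\ol x_k^{\,m_k}$ with $a\in\TT_{k-1}$, and $h_k(a)=\lambda_k^{-m_k}a$. Therefore
\begin{equation}\label{conj}
\ol x_k\,y^m\,\ol x_k^{\,-1}=\lambda_k^{-m_k}y^m .
\end{equation}
Taking $k$ to be the last index with $m_k\ne0$, we obtain
\begin{equation}\label{rational}
M_\HH\cap\rad\Omega=0,
\end{equation}
an instance of the strong $\HH$-rationality of \cite{GL}.

For $a\in\TT$, let $[a]_{j,t}$ denote the component of $a$ of degree $t$ in $y_j$.

\begin{proposition}\label{z}
Let $j$ be exchangeable, $k=s(j)$, and $z_j=y_k^{-1}[c_k]_{j,0}$.
\begin{enumerate}
\item[(a)] The element $z_j$ is a monomial. Its exponent $b_j$ has last nonzero entry $-1$ in position $k$, and
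\begin{equation}\label{compat}
\Omega(b_j,m)=\lambda_k^{m_j},\qquad\forall m\in M.
\end{equation}
\item[(b)] The $b_j$, for $j$ exchangeable, form a basis of $M_\HH$.
\item[(c)] $[x_k]_{j,-1}=\ol x_k(1+z_j)$, and $[a]_{j,-1}\in\TT(1+z_j)$ for all $a\in R$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $z=z_j$. The index $j$ is frozen for $R_{k-1}$, so by Lemma \ref{div} the elements of $R_{k-1}$ involve no negative powers of $y_j$. From $x_k=y_j^{-1}(y_k+c_k)$ we get
\[
u:=[x_k]_{j,-1}=\ol x_k(1+z).
\]
If $z=0$, the same lemma gives $c_k\in y_jR_{k-1}$, which contradicts the irreducibility of $y_k$. So $z\ne0$.

(a) The elements $y_k$ and $c_k$ have the same weight for $\DAut(R_k)$, so this group fixes $z$. In particular $\Supp z\subset M_\HH$. For $l\ge k$, conjugation by $y_l$ is a diagonal automorphism of $R_k$, so $y_l$ commutes with $z$. For $l<k$ with $l\ne j$, take the component of $y_j$-degree $-1$ in
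\[
x_ky_l-\sigma_k(y_l)x_k=\delta_k(y_l)\in R_{k-1}.
\]
This gives $\ol x_k(1+z)y_l=\sigma_k(y_l)\ol x_k(1+z)=\ol x_ky_l(1+z)$, so again $y_l$ commutes with $z$. Finally, \eqref{conj} gives $y_j^{-1}zy_j=\ol x_kz\ol x_k^{\,-1}=\lambda_kz$. Thus every exponent of $z$ satisfies \eqref{compat}. By \eqref{rational} there is only one exponent. Its last nonzero entry is read off from the definition of $z$.

(b) By (a), the $b_j$ span a direct summand of $M$ of rank $N-n$. It lies in $M_\HH$, which has the same rank.

(c) Let $\TT^\circ$ be generated by the $y_l^{\pm1}$ with $l\ne j$. The element $z$ is central in $\TT^\circ$, so both $y_j$ and $u$ normalize $\TT^\circ$. Also $y_ju,\,uy_j\in\TT^\circ$. Hence
\[
S=\bigoplus_{t\ge0}\TT^\circ y_j^t\oplus\bigoplus_{t\ge1}\TT^\circ u^t
\]
is a subalgebra. It contains $x_k$. For $l\ne k$ it contains $y_{p(l)}^{-1}$, so it contains $x_l$ once it contains $R_{l-1}$. Thus $R\subseteq S$, and $[a]_{j,-1}\in\TT^\circ u$ for $a\in R$.
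\end{proof}

Since no $\lambda_k$ is a root of unity, \eqref{compat} implies
\begin{equation}\label{sat}
\rad\Omega\subseteq\Ms\subseteq\Mf\qquad\text{and}\qquad b_j\notin\Ms .
\end{equation}

\subsection{The core}\label{core}
The next definition is that of \cite[\S4.1]{GY1}, which does not need symmetry.

\begin{definition}
An index $i$ is \emph{free} if $x_ix_l=\lambda_{il}x_lx_i$ for all $l$, and $x_i$ does not occur in the expansion of any $\delta_k(x_j)$ in ordered monomials in $x_1,\dots,x_N$. The \emph{core} $\CC=\CC(R)$ is the subalgebra generated by the $x_k$ with $k$ not free.
\end{definition}

A free index $i$ is frozen and has $y_i=x_i$. The other frozen indices, and the corresponding primes $y_i$, will be called \emph{bound}.

\begin{lemma}\label{free}
A frozen index $i$ is free if and only if $(b_j)_i=0$ for all exchangeable $j$.
\end{lemma}

\begin{proof}
If $i$ is free, rescaling $x_i$ alone is a diagonal automorphism. It rescales $y_i$ and fixes the other $y_l$, since $y_l$ has the weight of $y_{p(l)}x_l$. It also fixes $z_j$, so $(b_j)_i=0$.

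Conversely, assume that all $(b_j)_i$ vanish. Then $p(i)=-\infty$ by Proposition \ref{z}(a), so Theorem \ref{known}(f) applies to $i$. By Proposition \ref{z}(b), the automorphisms of $\TT$ that rescale $y_i$ alone act by a scalar on every homogeneous element. For $l\ne i$ they fix the term $\ol x_l$ of $x_l$, and hence fix $x_l$. So they fix $\delta_k(x_j)$ for $j,k\ne i$, and $x_i$ does not occur in it. If $i\in\{j,k\}$, then $\delta_k(x_j)=0$.
\end{proof}

For free $i$, the degree in $x_i$ is thus a nonnegative grading of $R$. It comes from a one-parameter subgroup of $\HH$ and agrees with the degree in $y_i$. The core is the common degree zero part of these gradings. It contains every $y_k$ with $k$ not free, and it is a CGL extension with the restricted data. Its rank is the number of bound indices. A bound prime $y_i$ is prime in $\CC$, because $\CC/y_i\CC$ embeds in $R/y_iR$. By counting, the bound primes of $R$ are all the homogeneous primes of $\CC$. Finally, $R$ is obtained from $\CC$ by adjoining the free $x_i$, subject only to the relations $x_ix_l=\lambda_{il}x_lx_i$.

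\section{Automorphisms of CGL extensions}

We state the main theorem and derive its consequences first. The proof is in \S\ref{proof}.

\subsection{Main theorem on automorphisms}

\begin{theorem}\label{main}
Let $R$ and $R'$ be arbitrary CGL extensions over $\KK$.
\begin{enumerate}
\item[(a)] Every isomorphism $\psi:R'\to R$ maps $\CC(R')$ onto $\CC(R)$. It sends homogeneous elements of $\CC(R')$ to homogeneous elements, and bound primes to scalar multiples of bound primes.
\item[(b)] An automorphism of $R$ fixes each bound prime up to a scalar if and only if it agrees on $\CC(R)$ with an element of $\HH$.
\end{enumerate}
In particular, if $\CC(R)=R$ and $R$ has rank $n$, then $\HH$ is normal in $\Aut(R)$, and the action on the homogeneous primes embeds $\Aut(R)/\HH$ in $S_n$.
\end{theorem}

\begin{example}
Let $R$ be the $n$-th tensor power of $\KK\langle x_1,x_2\mid x_2x_1=qx_1x_2+1\rangle$, where $q\in\kx$ is not a root of unity. This is a CGL extension of rank $n$ with no free indices. Permutations of the factors show that $\Aut(R)\cong(\kx)^n\rtimes S_n$. So the bound in the theorem is attained in every rank.
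\end{example}

\begin{example}
Let $R=\OO_{\lambda,\mathbf p}(M_t(\KK))$, $t\ge2$, be a multiparameter quantum matrix algebra as in \cite{Jin}, with $\lambda$ not a root of unity and $\mathbf p$ arbitrary. The defining relations show that no generator is free. By Theorem \ref{main}, an automorphism induces an automorphism of the weight lattice that preserves the multigraded Hilbert series. The latter permutes the weights of the generators, so every automorphism of $R$ is graded. Now \cite[Theorem 1.1]{Jin} gives $\Aut(R)\cong\HH\rtimes\Z_2$ if $\lambda p_{ij}^2=1$ for all $i>j$, and $\Aut(R)=\HH$ otherwise. No condition on torsion is needed.
\end{example}

\subsection{Full automorphism groups}
Let $\Aut(R/\CC)$ be the group of automorphisms that fix $\CC$ pointwise. By Theorem \ref{main}, $\HH\cdot\Aut(R/\CC)$ is a normal subgroup of $\Aut(R)$, and the quotient acts faithfully on the set of bound indices. The group $\Aut(R/\CC)$ is described in terms of the quantum affine space $\NN$, which is stable under all automorphisms.

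\begin{proposition}\label{rel}
Restriction identifies $\Aut(R/\CC)$ with the group of those $\theta\in\Aut(\NN)$ that fix the bound primes and satisfy $\theta(x_i)x_k=\lambda_{ik}x_k\theta(x_i)$ for $i$ free and $k$ not free.
\end{proposition}

\begin{proof}
The conditions are clearly necessary, and restriction is injective because $\CC$ and $\NN$ generate $R$. Given $\theta$, the presentation of $R$ over $\CC$ yields an endomorphism extending $\id_\CC$ and $\theta$. It is surjective, hence bijective since $R$ is noetherian.
\end{proof}

We borrow the following term from toric geometry.

\begin{definition}
A \emph{Demazure root} of $R$ is a pair $(i,m)$, where $i$ is free, $m\in\Mf$ has nonnegative entries, $m_i=0$, and $m-e_i\in\rad\Omega$.
\end{definition}

For such a pair, $y^m$ does not involve $x_i$, and it commutes with the other generators just as $x_i$ does. So there are automorphisms
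\begin{equation}\label{rootaut}
x_i\mapsto x_i+\xi y^m,\qquad x_l\mapsto x_l\quad(l\ne i),\qquad \xi\in\KK .
\end{equation}
They are the only obstruction to rigidity. For quantum affine spaces, related criteria appear in \cite{AC,GM}.

\begin{theorem}\label{dich}
For a CGL extension $R$ of rank $n$, the following are equivalent:
\begin{enumerate}
\item[(a)] $R$ has no Demazure roots.
\item[(b)] Every automorphism permutes the homogeneous primes up to scalars.
\item[(c)] $\HH$ is normal in $\Aut(R)$.
\item[(d)] $\HH$ has finite index in $\Aut(R)$.
\end{enumerate}
When they hold, $\Aut(R)/\HH$ embeds in $S_n$.
\end{theorem}

\begin{proof}
Under (b) there is a homomorphism $\Aut(R)\to S_n$, whose kernel is $\HH$ by Theorem \ref{main}(b). This gives (c), (d) and the last statement. The maps \eqref{rootaut} lie in distinct cosets of $\HH$, and for $\xi\ne0$ they send $x_i$ to an inhomogeneous element. So each of (c) and (d) implies (a).

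Assume (a). Let $\psi\in\Aut(R)$ and let $i$ be free. The normal element $\psi(x_i)$ lies in $\NN$, and by Theorem \ref{known}(d) its support lies in one coset of $\rad\Omega$. It is not central, since $(i,0)$ is not a Demazure root, so it has no constant term. Therefore $\psi^{\pm1}$ preserve the ideal $\mathfrak m$ of $\NN$ generated by the frozen $y_l$. The induced automorphism of $\mathfrak m/\mathfrak m^2$ preserves the span of the bound primes, so $e_{i'}\in\Supp\psi(x_i)$ for some free $i'$. By (a), every term of $\psi(x_i)$ is then divisible by $x_{i'}$. As $\psi(x_i)$ is irreducible, it lies in $\kx x_{i'}$. This proves (b).
\end{proof}

\subsection{Unipotent and Nakayama automorphisms}
Suppose that a homomorphism from the character group of $\HH$ to $\Z$ gives each $x_k$ a positive degree, so that $R=\bigoplus_{d\ge0}R^d$ is connected graded. An automorphism $\psi$ is \emph{unipotent} if $\psi(a)-a\in R^{>d}$ for all $a\in R^d$ and all $d$. Let $\UAut(R)$ be the group of these. For symmetric saturated $R$, part (a) of the next theorem is \cite[Theorem 4.2]{GY1}.

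\begin{theorem}\label{unip}
Let $R$ be any CGL extension with a connected grading as above.
\begin{enumerate}
\item[(a)] Every $\psi\in\UAut(R)$ is the identity on $\CC(R)$. For free $i$ one has $\psi(x_i)=x_i+a_i$, where $a_i\in R^{>\deg x_i}$ is normal and $a_ix_i^{-1}$ is central in $\Fract(R)$.
\item[(b)] $\UAut(R)$ is trivial if and only if no Demazure root $(i,m)$ satisfies $\deg y^m>\deg x_i$.
\end{enumerate}
\end{theorem}

\begin{proof}
If $k$ is not free, then $\psi(x_k)$ is homogeneous by Theorem \ref{main}(a), so it equals $x_k$. If $i$ is free, then $\Supp\psi(x_i)$ contains $e_i$ and lies in one coset of $\rad\Omega$. Hence $a_ix_i^{-1}$ is central and $a_i$ is normal. This proves (a). If there is no root as in (b), every term of $a_i\in\NN$ is divisible by $x_i$, and irreducibility of $\psi(x_i)$ forces $a_i=0$. The converse follows from \eqref{rootaut}.
\end{proof}

We recall a theorem of Liu, Wang and Wu \cite[Theorem 3.3]{LWW}. If $B$ is twisted Calabi--Yau with Nakayama automorphism $\nu_0$, then so is $B[x;\sigma,\delta]$, with a Nakayama automorphism $\nu$ satisfying
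\begin{equation}\label{lww}
\nu|_B=\sigma^{-1}\nu_0 .
\end{equation}
For an iterated Ore extension over $\KK$, the automorphism $\nu$ is unique because all units are scalars. It is trivial for $\KK[x]$. The next result was proved for symmetric $R$ in \cite[Theorem 3.8]{GY1}.

\begin{theorem}\label{nak}
Let $R$ be any CGL extension and let $u$ be the product of the frozen $y_i$. The Nakayama automorphism of $R$ is $a\mapsto u^{-1}au$. It multiplies $x_k$ by $\prod_{l=1}^N\lambda_{kl}$.
\end{theorem}

\begin{proof}
By Theorem \ref{known}(b), the automorphism $\nu'(a)=u^{-1}au$ has the stated eigenvalues. Induction on $N$ and \eqref{lww} show that $\theta=(\nu')^{-1}\nu$ is the identity on $R_{N-1}$.

Suppose that $\delta_N\ne0$. Then $N$ is bound and $\theta$ fixes every other homogeneous prime. By Theorem \ref{main}, $\theta\in\HH$. So $\theta$ fixes $z_{p(N)}$, in which $y_N$ has exponent $-1$. Thus $\theta(y_N)=y_N$ and $\theta=\id$.

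Suppose that $\delta_N=0$. Then $x_lx_N=\lambda_{lN}x_Nx_l$ for all $l$, and $R$ is also an iterated Ore extension in the order $x_N,x_1,\dots,x_{N-1}$. Repeated use of \eqref{lww} gives $\nu(x_N)=(\prod_l\lambda_{lN}^{-1})x_N=\nu'(x_N)$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{proof}
The proof consists of four lemmas. Objects attached to $R'$ carry a prime.

The group $\ol M=M/\Ms$ is free abelian and grades $\TT$. A total group order on $\ol M$ defines a valuation
\[
v(a)=\min\{\ol m\mid m\in\Supp a\},
\]
which extends to $\Fract(\TT)$. Refine the order to one on $M$. Taking lowest terms is then a homomorphism from $\Fract(\TT)^*$ to the group of monomials, and $v(a)$ is the class of the exponent of the lowest term of $a$. In particular, if $ab=\xi ba$ with $\xi\in\kx$, the lowest terms of $a$ and $b$ satisfy the same relation. It follows that $v$ vanishes on the nonzero central elements of $\Fract(\TT)$.

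\begin{lemma}\label{l1}
Let $\phi:\Fract(\TT)\to\Fract(\TT')$ be an isomorphism, and let $v'$ be the valuation of a total order on $\ol{M'}$. For nonzero $a\in\TT$, the value $v'(\phi(a))$ depends only on $\Supp a$.
\end{lemma}

\begin{proof}
The homomorphism $L(m)=v'(\phi(y^m))$ vanishes on $\rad\Omega$, and hence on $\Ms$. Conversely, suppose that $L(m)=0$. Then the lowest term of $\phi(y^{tm})$ is central for some $t>0$. Comparing lowest terms gives $\Omega(tm,\cdot)=1$. So $\ker L=\Ms$.

Let $d\ne0$ have support in $\Ms$. The span of the monomials with exponents in $\Ms$ is a finite module over the center of $\TT$. So there is a nontrivial relation $\sum_ta_td^t=0$ with $a_t$ central. Two nonzero terms of this relation must have the same value under $v'\phi$, and therefore $v'(\phi(d))=0$.

Consequently, an $\ol M$-homogeneous element of degree $\ol m$ has value $L(m)$. Distinct degrees give distinct values, so $v'(\phi(a))=\min L(\Supp a)$.
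\end{proof}

\begin{lemma}\label{l2}
Let $g\in\Aut(R)$. Assume that for every $k$ the elements $g^{\pm1}(y_k)$ are $\ol M$-homogeneous of degree $\ol e_k$. Then $g(y_j)\in\kx y_j$ and $g(z_j)=z_j$ for all exchangeable $j$, and $g$ permutes the bound primes up to scalars.
\end{lemma}

\begin{proof}
We use twice the following remark. If $0\ne a\in R$ and $g^{\pm1}(a)\in Ra$, then $g(Ra)=Ra$, so $g(a)\in\kx a$.

Let $j$ be exchangeable. Since $\Ms\subseteq\Mf$ and $R\subseteq\TT^+$, we have $g^{\pm1}(y_j)\in\NN y_j$. Hence $g(y_j)\in\kx y_j$. Since also $g(\NN)=\NN$, the map $g$ extends to an automorphism of $\TT^+$. It preserves the $\ol M$-grading and the degree in each exchangeable variable.

Put $k=s(j)$, $a=g(\ol x_k)$ and $a'=g(\ol x_kz_j)$. The monomials $\ol x_k$ and $\ol x_kz_j$ lie in $\TT^+$, and by Proposition \ref{z}(c),
\[
a+a'=[g(x_k)]_{j,-1}\in\TT(1+z_j).
\]
So $a'-az_j\in\TT(1+z_j)$. This element is $\ol M$-homogeneous. By \eqref{sat}, a nonzero multiple of $1+z_j$ has at least two $\ol M$-homogeneous components. Thus $a'=az_j$, that is, $g(z_j)=z_j$.

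Write the frozen part of $z_j$ as $P^{-1}Q$, where $P$ and $Q$ are products of frozen variables with no variable in common. Then $g(Q)\in\kx g(P)P^{-1}Q$. As $g(P),g(Q)\in\NN$, comparing exponents shows that $g(Q)\in\NN Q$. The same holds for $g^{-1}$. Hence $g(Q)\in\kx Q$, and then $g(P)\in\kx P$. If $y_i$ occurs in $P$ or $Q$, then $g(y_i)$ is a factor of a monomial, lies in $\NN$, and is irreducible. So it is a scalar multiple of a variable occurring in $P$ or $Q$. By Lemma \ref{free}, the variables that occur in this way, as $j$ varies, are exactly the bound primes.
\end{proof}

\begin{lemma}\label{l3}
Theorem \ref{main}(a) holds. Moreover, each $\psi(z'_j)$ is $\HH$-invariant.
\end{lemma}

\begin{proof}
Let $h\in\HH$ and $g=\psi^{-1}h\psi\in\Aut(R')$. Since $h$ preserves supports, Lemma \ref{l1} for $\phi=\psi^{-1}$ gives $v'(g^{\pm1}(y'_k))=v'(y'_k)$ for every order on $\ol{M'}$. Using an order and its opposite, we see that $g$ satisfies the hypothesis of Lemma \ref{l2}.

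Let $t=n'!$. Then $g^t$ rescales each $y'_k$ with $k$ not free, and it fixes each $z'_j$. By Proposition \ref{z}(b), a homogeneous element $a\in\CC(R')$ is a monomial in those $y'_k$ times a Laurent polynomial in the $z'_j$. So $a$ is an eigenvector of $g^t$. This means that $\psi(a)$ is an eigenvector of $h^t$ for all $h\in\HH$. The character group of $\HH$ is torsionfree, so $\psi(a)$ is homogeneous. It follows that $\psi(z'_j)$ is homogeneous. It is fixed by all $h^t$, so it is invariant.

Let $i$ be a free index of $R$. For $k$ not free, $\psi(y'_k)$ is homogeneous and irreducible. So it either has degree $0$ in $x_i$ or lies in $\kx x_i$, and the second case occurs for at most one $k$. Suppose it occurs. Then $y'_k$ is prime in $R'$, so $k$ is bound, and $(b'_j)_k\ne0$ for some $j$ by Lemma \ref{free}. But $(b'_j)_k$ is the $x_i$-degree of the invariant element $\psi(z'_j)$, a contradiction.

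Hence rescaling $x_i$ fixes $\psi(y'_k)$ whenever $k$ is not free. These $y'_k$ and their inverses generate an algebra containing $\CC(R')$, so $\psi(\CC(R'))\subseteq\CC(R)$. Equality follows by considering $\psi^{-1}$. Finally, the image of a bound prime is a homogeneous prime element that lies in the core, so it is a scalar multiple of a bound prime.
\end{proof}

The last step is modelled on the fact that a cluster variable is determined by its $g$-vector.

\begin{lemma}\label{l4}
If $\psi\in\Aut(R)$ and $\psi(y_i)\in\kx y_i$ for every frozen $i$, then $\psi\in\HH$.
\end{lemma}

\begin{proof}
We use induction on $N$, the case $N=0$ being trivial. By Lemma \ref{l3} and the hypothesis, all $\psi(x_k)$ and $\psi(y_k)$ are homogeneous, and $\psi$ sends invariant monomials to invariant elements.

If $p(N)=-\infty$, then $N$ is free by Proposition \ref{z}(a) and Lemma \ref{free}. The algebra $R_{N-1}$ is generated by the core and the other free variables, so $\psi(R_{N-1})=R_{N-1}$ and induction applies. Assume from now on that $j=p(N)\ne-\infty$.

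\emph{Step 1: the lowest exponent of $\psi(y_j)$.}
Fix a total group order on $M$ that compares $N$-th coordinates first. Let $L(m)$ and $L^+(m)$ be the exponents of the lowest and the highest term of $\psi(y^m)\in\Fract(\TT)$. Both $L$ and $L^+$ are endomorphisms of $M$ that preserve $\Omega$, so their kernels lie in $\rad\Omega$. Both are the identity on $\Mf\supseteq\rad\Omega$, so they are injective. Hence, for nonzero $a\in\TT$, the lowest and highest exponents of $\psi(a)$ are
\begin{equation}\label{ext}
\min L(\Supp a)\qquad\text{and}\qquad\max L^+(\Supp a).
\end{equation}
The monomial $y^{L(m)}$ has the weight of $\psi(y^m)$, so $L(M_\HH)\subseteq M_\HH$. Since $\psi$ preserves the ideals $y_N^tR$, Lemma \ref{div} gives $L(m)_N=m_N$ for all $m$. Next,
\begin{equation}\label{top}
\Omega(b,e_j)=\lambda_N^{-b_N},\qquad\forall b\in M_\HH,
\end{equation}
where $b_N$ is the $N$-th coordinate of $b$. Indeed, Proposition \ref{z} gives this on a basis of $M_\HH$. Therefore, for $b\in M_\HH$,
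\[
\Omega(Lb,Le_j)=\Omega(b,e_j)=\lambda_N^{-(Lb)_N}=\Omega(Lb,e_j).
\]
So $f=Le_j-e_j$ pairs trivially with $L(M_\HH)$, which has finite index in $M_\HH$. By \eqref{compat}, $f\in\Mf$.

\emph{Step 2: $\psi(y_j)\in\kx y_j$.}
The element $a=\psi^{-1}(y^fy_j)$ is a scalar multiple of $y^f\psi^{-1}(y_j)$, so it lies in $\TT$. Its image under $\psi$ is a monomial with exponent $Le_j$. The first formula in \eqref{ext} shows that $e_j\in\Supp a$. The second then gives
\[
Le_j\ge L^+e_j=\max\Supp\psi(y_j)\ge\min\Supp\psi(y_j)=Le_j .
\]
Thus $\psi(y_j)\in\kx y^fy_j$. The entries of $f$ are nonnegative because $R\subseteq\TT^+$, and irreducibility forces $f=0$.

\emph{Step 3: descent.}
Let $k<N$. The element $\psi(x_k)$ is homogeneous, and it quasi-commutes with $y_j$ by Step 2 and Theorem \ref{known}(b). By \eqref{top}, all its exponents have the same $N$-th coordinate. This coordinate is $0$ by Lemma \ref{div}, because $x_k\notin y_NR$. So $\psi(x_k)\in R\cap\Fract(R_{N-1})=R_{N-1}$. The same holds for $\psi^{-1}$.

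The homogeneous primes of $R_{N-1}$ are $y_j$ and the frozen $y_i$ with $i<N$. By induction, $\psi$ is diagonal on $R_{N-1}$. Hence $\psi$ rescales all of $y_1,\dots,y_N$. It fixes every $z_l$ by Lemma \ref{l2}, so it rescales every homogeneous element, including $x_N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Part (a) is Lemma \ref{l3}. If $\psi$ rescales each bound prime, then Lemma \ref{l4}, applied to the CGL extension $\CC(R)$, shows that $\psi$ is diagonal on the core. Such an automorphism of the core extends to an element of $\HH$ that fixes the free variables. The converse in (b) is clear, and the last statement follows from (a) and (b).
\end{proof}

\section{Automorphisms of quantum Schubert cell algebras}

In this section we find the finite group of Theorem \ref{main} for the algebras $\UU^+[w]$.

\subsection{Statement of the results}\label{setup}
Let $\g$ be a finite dimensional simple Lie algebra with simple roots $\alpha_i$, $i\in\Pi$, and Weyl group $W$. Normalize the invariant form so that short roots have square length $2$. Put $d_i=\langle\alpha_i,\alpha_i\rangle/2$ and $\alpha_i^\vee=\alpha_i/d_i$. Let $q\in\kx$ not be a root of unity.

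Fix $w\in W$ with a reduced word $(i_1,\dots,i_N)$, and let $I\subseteq\Pi$ be the set of its letters. Let $Q$ and $V$ be the spans of the $\alpha_i$, $i\in I$, over $\Z$ and $\Q$. Let $\varpi_i\in V$, $i\in I$, be the basis dual to the $\alpha_i^\vee$. The roots $\beta_k=s_{i_1}\cdots s_{i_{k-1}}\alpha_{i_k}$ form the set $\Delta_w=\{\beta>0\mid w^{-1}\beta<0\}$, which spans $Q$. Put
\[
\gamma_i=(1-w)\varpi_i=\sum_{i_k=i}\beta_k,\qquad\varphi_i=(1+w)\varpi_i .
\]
The $Q$-graded algebra $R=\UU^+[w]$ is generated by Lusztig's root vectors $x_k$, of degrees $\beta_k$, and does not depend on the reduced word \cite[Chapter 8]{Ja}. We need the following known facts. For the first two, see \cite[Example 3.10]{GY1} and \cite[\S6]{Y4}. For the last two, see \cite[\S3]{Y2}, \cite[\S2.3]{GeY} and \cite[\S6]{Y4}, where one passes from $\UU^-[w]$ to $\UU^+[w]$ by the Chevalley involution.
\begin{enumerate}
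\item[(S1)] $R$ is a CGL extension of rank $|I|$ in $x_1,\dots,x_N$. For $j<k$, the element $x_jx_k-q^{\langle\beta_j,\beta_k\rangle}x_kx_j$ is a polynomial in $x_{j+1},\dots,x_{k-1}$.
\item[(S2)] The homogeneous primes are elements $u_i$, $i\in I$, of degree $\gamma_i$, with $u_ia=q^{\langle\varphi_i,\deg a\rangle}au_i$ for homogeneous $a$.
\item[(S3)] The homogeneous prime ideals are completely prime. There is a poset isomorphism $v\mapsto\mathfrak p_v$ from the Bruhat interval $\{v\le w\}$ onto the set of these ideals, with $\mathfrak p_{s_i}=u_iR$.
\item[(S4)] For $v\le w$ and $\mu\in\sum_i\Z_{\ge0}\varpi_i$, there is a nonzero $b\in R/\mathfrak p_v$ of degree $(v-w)\mu$ with $ba=q^{\langle(v+w)\mu,\deg a\rangle}ab$ for all homogeneous $a\in R/\mathfrak p_v$.
\end{enumerate}
Comparing ranks shows that $\HH=\operatorname{Hom}(Q,\kx)$.

Call $i,j\in I$ \emph{linked} if $s_is_j$ and $s_js_i$ are distinct and both are $\le w$. Let $\Gamma_w$ be the group of isometries of $V$ that permute the $\alpha_i$, $i\in I$, and commute with $w$. It acts on $R$ by permuting Chevalley generators, because such a permutation is compatible with the braid group action and turns a reduced word of $w$ into another one.

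\begin{theorem}\label{schubert}
One has $\CC(\UU^+[w])=\UU^+[w]$ if and only if every element of $I$ is linked to another one. In that case
\[
\Aut(\UU^+[w])\cong(\kx)^{|I|}\rtimes\Gamma_w .
\]
\end{theorem}

For nonempty $J\subseteq\Pi$, let $w_J$ be the element for which $\Delta_{w_J}$ consists of the positive roots involving some $\alpha_j$ with $j\in J$. The algebra $\UU_q(\mathfrak n_J)=\UU^+[w_J]$ is the \emph{quantized nilradical} of the corresponding parabolic subalgebra. Let $\OO_q(\KK^r)$ be the algebra with generators $x_1,\dots,x_r$ and relations $x_jx_k=qx_kx_j$ for $j<k$. The following is \cite[Conjecture 1.1]{JM}.

\begin{corollary}\label{jm}
Let $\g$ have rank $r>1$ and let $\varnothing\ne J\subseteq\Pi$. Unless $\UU_q(\mathfrak n_J)\cong\OO_q(\KK^3)$, the group $\Aut(\UU_q(\mathfrak n_J))$ is the semidirect product of $(\kx)^r$ with the group of Dynkin diagram automorphisms that preserve $J$.
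\end{corollary}

\subsection{Recovering the invariant form}\label{form}
Let $w,w'\in W$, and let $\psi:\UU^+[w]\to\UU^+[w']$ be an isomorphism such that $\psi^{\pm1}$ send homogeneous elements to homogeneous elements. Then $\psi$ induces an isomorphism $A:Q\to Q'$ of the degree lattices, which we extend to $V$. It matches the Hilbert series $\prod_\beta(1-e^\beta)^{-1}$, so $A(\Delta_w)=\Delta_{w'}$. By (S3), $\psi$ also induces an isomorphism $v\mapsto v'$ of Bruhat intervals, and a bijection $i\mapsto i'$ from $I$ to $I'$ with $\psi(u_i)\in\kx u'_{i'}$. Let $A^\vee:V\to V'$ be the inverse of the adjoint of $A$. Then (S2) gives
\begin{equation}\label{match}
A\gamma_i=\gamma'_{i'},\qquad A^\vee\varphi_i=\varphi'_{i'} .
\end{equation}
Distinct $i$ and $j$ are linked exactly when two elements of length $2$ in the interval lie above both $s_i$ and $s_j$. So the bijection $I\to I'$ preserves the graph of linked pairs.

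\begin{lemma}\label{isom}
If the graph of linked pairs on $I$ is connected and $|I|\ge2$, then $A$ is an isometry.
\end{lemma}

\begin{proof}
The Dynkin diagram is a tree, so in both $I$ and $I'$ two vertices are linked if and only if they are adjacent.

\emph{Step 1: isotropic subspaces.}
For $v\le w$, consider the pairs $(\gamma,\varphi)\in V\oplus V$, with $\langle\varphi,Q\rangle\subseteq\Z$, such that some nonzero $b\in R/\mathfrak p_v$ of degree $\gamma$ satisfies $ba=q^{\langle\varphi,\deg a\rangle}ab$ for all homogeneous $a$. Let $\Lambda_v$ be their span. Commuting two such elements in the domain $R/\mathfrak p_v$ shows that $\Lambda_v$ is totally isotropic for the quadratic form $\langle\gamma,\varphi\rangle$. So $\dim\Lambda_v\le\dim V$, and (S4) gives
\[
\Lambda_v=\{((v-w)\mu,(v+w)\mu)\mid\mu\in V\}.
\]
By construction, $A\oplus A^\vee$ maps $\Lambda_v$ onto $\Lambda'_{v'}$.

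The linear map
\[
\Theta(\xi,\eta)=\bigl((1-w)\xi-(1+w)\eta,\ (1+w)\xi-(1-w)\eta\bigr)
\]
multiplies the quadratic form by $-4$, so it is bijective. It maps
\[
L_v=\{((1+v)\mu,(1-v)\mu)\mid\mu\in V\}
\]
onto $\Lambda_v$, and $(\varpi_i,0)$ to $(\gamma_i,\varphi_i)$. Thus $\Phi=(\Theta')^{-1}(A\oplus A^\vee)\Theta$ preserves the quadratic form and maps $L_v$ onto $L_{v'}$. By \eqref{match}, it has the shape
\[
\Phi(\xi,\eta)=(P\xi+E\eta,\ P^\vee\eta),\qquad P\varpi_i=\varpi'_{i'},\quad P^\vee\alpha_i^\vee=\alpha_{i'}^\vee,
\]
and the matrix $\epsilon_{ij}=\langle E\alpha_i^\vee,\alpha_{j'}^\vee\rangle$ is skew-symmetric. In particular,
\begin{equation}\label{image}
P^\vee(\im(1-v))=\im(1-v').
\end{equation}

\emph{Step 2: elements of length two.}
Let $i\ne j$, put $G_{ij}=\langle\alpha_i^\vee,\alpha_j^\vee\rangle$, and let $v\in\{s_is_j,s_js_i\}$. The image of $1-v$ is spanned by $\alpha_i^\vee$ and $\alpha_j^\vee$. Choose $(\xi,\alpha_i^\vee)\in L_v$. By isotropy, $\kappa_{ij}(v)=\langle\xi,\alpha_j^\vee\rangle$ does not depend on the choice, and $\kappa_{ji}(v)=-\kappa_{ij}(v)$. Taking $\mu=\varpi_i/d_i$ gives $\kappa_{ij}(s_is_j)=-G_{ij}$, and hence $\kappa_{ij}(s_js_i)=G_{ij}$. Since $\kappa_{i'j'}(v')=\kappa_{ij}(v)+\epsilon_{ij}$, we have
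\[
\{G_{i'j'},-G_{i'j'}\}=\{G_{ij},-G_{ij}\}+\epsilon_{ij}.
\]
So $E=0$ and $G_{i'j'}=G_{ij}$. For adjacent vertices $G_{ij}=-1/\min(d_i,d_j)$, and therefore
\begin{equation}\label{min}
\min(d_i,d_j)=\min(d_{i'},d_{j'}).
\end{equation}

\emph{Step 3: $d_i=d_{i'}$ for all $i$.}
Suppose not. After replacing $\psi$ by its inverse if necessary, we have $d_i=1$ and $d_{i'}=d\in\{2,3\}$ for some $i$. By \eqref{min}, all neighbors of $i'$ in $I'$ are short. So $I'$ has type $C_r$ ($r\ge2$) or $G_2$, and $i'$ is its long end vertex. Then $I$ is a path with short end vertex $i$ and no two adjacent long vertices. Its type is $A_r$, $C_r$ or $G_2$. Let $j$ be the neighbor of $i$ in $I$.

We claim that $s_{i'}s_{j'}s_{i'}\not\le w'$. Otherwise this element is $v'$, where $v$ is $s_is_js_i$ or $s_js_is_j$. The line $\im(1-v')$ is spanned by $d\alpha_{i'}^\vee+\alpha_{j'}^\vee$. The line $\im(1-v)$ is spanned by $\alpha_i^\vee+\alpha_j^\vee$ or by $\alpha_i^\vee+d_j\alpha_j^\vee$. This contradicts \eqref{image} and proves the claim.

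So $i'$ occurs just once in a reduced word of $w'$, and $\gamma'_{i'}$ is a root. Since $2\varpi'_{i'}$ is not a root, $\varphi'_{i'}=2\varpi'_{i'}-\gamma'_{i'}\ne0$. Also $\langle\varphi'_{i'},Q'\rangle\subseteq d\Z$, because this holds for $\varpi'_{i'}$ and $w'\varpi'_{i'}$. By \eqref{match}, the group $\langle\varphi_i,Q\rangle$ is therefore neither $0$ nor $\Z$. We show that this is impossible.

Let $I$ have type $A_r$ with $r\ge2$, or $C_r$ with $r\ge3$. Use the standard orthonormal coordinates $\varepsilon_1,\varepsilon_2,\dots$, of which there are at least three. As a functional on $Q$, the weight $\varpi_i$ is $\varepsilon_1$, and $w\varepsilon_1\ne\varepsilon_1$. So either $\varphi_i=0$, or $\varphi_i$ is the functional $\varepsilon_1\pm\varepsilon_k$ with $k\ne1$. The latter takes the value $1$ on the root $\varepsilon_1-\varepsilon_l$ for $l\ne1,k$.

Let $I$ have type $C_2$ or $G_2$. Then $j$ is long and $j'$ is short, so the claim applied to $\psi^{-1}$ gives $s_js_is_j\not\le w$. Hence $w=s_is_js_i$ and $\gamma_i=d\alpha_i+\alpha_j$. We get $\langle\varphi_i,\alpha_i\rangle=2-d$ and $\langle\varphi_i,\alpha_j\rangle=d(d-2)$. These numbers generate $0$ or $\Z$, which finishes Step 3.

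By Steps 2 and 3, $P^\vee$ is an isometry, so $P=P^\vee$ and $\Phi=P\oplus P$. The first component of $\Theta(\xi,-\xi)$ is $2\xi$. Thus $(A\oplus A^\vee)\Theta=\Theta'\Phi$ yields $A=P$.
\end{proof}

\subsection{Proofs of Theorem \ref{schubert} and Corollary \ref{jm}}
Suppose that $i,j\in I$ are adjacent but not linked. In a reduced word of $w$, all letters $i$ then precede all letters $j$, say. Deleting the edge $\{i,j\}$ from the Dynkin tree splits $I$ into $I_1\ni i$ and $I_2\ni j$. Commuting letters gives a reduced factorization
\begin{equation}\label{split}
w=w_1w_2
\end{equation}
in which $w_1$ and $w_2$ have the sets of letters $I_1$ and $I_2$.

\begin{proof}[Proof of Theorem \ref{schubert}]
Repeating \eqref{split}, and separating commuting factors, we get a reduced factorization $w=w_1\cdots w_t$. The sets of letters $I_a$ of the factors are the connected components of the graph of linked pairs. Use a reduced word adapted to this factorization. It divides the $x_k$ and the $\beta_k$ into blocks. Block $a$ generates a subalgebra $R^{(a)}$, and its roots span $Q_a=w_1\cdots w_{a-1}(\sum_{i\in I_a}\Z\alpha_i)$. By triangularity, $Q=\bigoplus_aQ_a$. Hence $R^{(a)}$ is the sum of the homogeneous components of $R$ with degrees in $Q_a$. Lusztig's automorphism $T_{w_1\cdots w_{a-1}}$ identifies $\UU^+[w_a]$ with $R^{(a)}$ and acts on degrees by an isometry.

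Let $j<k$ lie in blocks $a<b$. The root $\beta_j$ is not a nonnegative combination of later roots $\beta_l$. So $\beta_j+\beta_k$ is not the degree of a polynomial in $x_{j+1},\dots,x_{k-1}$. Moreover, $(w_1\cdots w_a)^{-1}$ sends $\beta_j$ to a negative root supported on $I_a$, and $\beta_k$ to a positive root supported outside $I_a$. With (S1), this gives
\begin{equation}\label{blocks}
x_jx_k=q^{\langle\beta_j,\beta_k\rangle}x_kx_j,\qquad\langle\beta_j,\beta_k\rangle\ge0 .
\end{equation}

If some $I_a$ is a single vertex, its block is therefore a single free index. Conversely, suppose that $u_i$ is a free variable, and let $j\ne i$. Then $R/(u_iR+u_jR)$ is isomorphic to the part of $R/u_jR$ of degree zero in $u_i$, so it is a domain. By (S3), $s_i$ and $s_j$ have a least upper bound below $w$, so $i$ and $j$ are not linked. This proves the first statement, since the core does not depend on the presentation by Theorem \ref{main}(a).

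Now let all $|I_a|\ge2$, and let $\psi\in\Aut(R)$. By Theorem \ref{main}, the setting of \S\ref{form} applies with $w'=w$. The bijection $i\mapsto i'$ maps each $I_a$ onto some $I_{a'}$. By \eqref{match}, $A$ sends the sum of the roots of block $a$ into $Q_{a'}$. Since $A$ permutes the positive roots $\beta_k$ and $Q=\bigoplus_aQ_a$, it sends each root of block $a$ into $Q_{a'}$. Applying this to $\psi^{-1}$ as well, we get $\psi(R^{(a)})=R^{(a')}$. By Lemma \ref{isom}, $A$ is an isometry on each $Q_a$.

By \eqref{blocks}, homogeneous elements of two different $R^{(a)}$ commute up to a power of $q$. The absolute value of the exponent is the inner product of their degrees. So $A$ preserves these inner products too, and it is an isometry of $V$.

Now $A^\vee=A$, and \eqref{match} gives $A\varpi_i=\varpi_{i'}$ and $Aw\varpi_i=w\varpi_{i'}$. Thus $A\in\Gamma_w$. The homomorphism $\psi\mapsto A$ is split by the action of $\Gamma_w$ on $R$. If $A=1$, then $i'=i$ for all $i$, and $\psi\in\HH$ by Theorem \ref{main}(b).
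\end{proof}

\begin{proof}[Proof of Corollary \ref{jm}]
Let $w=w_J$. The highest root lies in $\Delta_w$, so $I=\Pi$. A diagram automorphism commutes with $w$ exactly when it preserves $\Delta_w$, that is, when it preserves $J$. If all adjacent vertices are linked, Theorem \ref{schubert} gives the result.

Otherwise, take a factorization \eqref{split} at an edge $\{i,j\}$. We have $\Delta_w=\Delta_{w_1}\sqcup w_1\Delta_{w_2}$. The element $w_1$ fixes $\alpha_l$ for $l\in I_2\setminus\{j\}$, and $w_1\alpha_j=\alpha_j+\rho$ with $\rho\ne0$ supported on $I_1$. So if a root in $\Delta_w$ has a nonzero $I_2$-part $\eta$, then $\eta$ is a root. The $I_1$-part is then $\rho$ times the coefficient of $\alpha_j$ in $\eta$.

The set $J\cap I_1$ is nonempty, since $\Delta_{w_1}$ contains a simple root. Let $k\in J\cap I_1$. If $\beta$ is a positive root supported on $I_1$ that involves both $\alpha_k$ and $\alpha_i$, then $\beta+\alpha_j\in\Delta_w$, so $\beta=\rho$. Hence the highest root of $I_1$ is the sum of the simple roots along the path from $k$ to $i$. So $I_1$ has type $A$, with ends $k$ and $i$. Also $\rho+2\alpha_j$ is not a root, because $2\alpha_j$ is not. Thus $\langle\alpha_i,\alpha_j^\vee\rangle=-1$.

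The inverse $w^{-1}=w_2^{-1}w_1^{-1}$ is $w_{J^*}$, where $J^*$ is the image of $J$ under the opposition involution. The same argument shows that $I_2$ has type $A$ with end $j$, and that $\langle\alpha_j,\alpha_i^\vee\rangle=-1$. So $\g$ has type $A_r$, and $J\cap I_1$ is a single end vertex. If $l\in J\cap I_2$, the sum of the simple roots from $j$ to $l$ lies in $\Delta_w$, contrary to $\rho\ne0$. Thus $J=\{k\}$ and $\UU_q(\mathfrak n_J)=\OO_q(\KK^r)$.

This remaining case is due to Alev and Chamarie \cite{AC}. It also follows from Theorem \ref{dich}. Indeed, $\rad\Omega$ is $0$ for even $r$ and $\Z(1,-1,\dots,-1,1)$ for odd $r$. So there are no Demazure roots when $r>1$ and $r\ne3$, and the relations allow no nontrivial permutation of the generators.
\end{proof}

\end{document}
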